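\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand\Rs{{\mathbb R}}
\newcommand\Zs{{\mathbb Z}}
\newcommand\dd{\partial}
\newcommand\CC{{\mathcal C}}
\DeclareMathOperator{\ddiv}{div}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A compactly supported steady Euler flow in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gavrilov's theorem on smooth steady Euler flows with compact support is proved by writing the flow down. The verification needs only Liouville's theorem and the inverse function theorem.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $p$ of an ideal fluid in steady motion satisfy
\begin{equation}
(u\cdot\nabla)u=-\nabla p,\qquad \ddiv u=0. \label{euler}
\end{equation}
Gavrilov \cite{G} discovered that in three dimensions such a motion can be smooth and confined to a bounded region. He constructs a flow near a circle whose pressure is constant along streamlines, and observes that such a flow may be cut off. The work lies in the first step. It takes an analytic solution of a singular ordinary differential equation, and then a solution of an overdetermined system of partial differential equations at a point where this system degenerates. The proof by Constantin, La and Vicol \cite{CLV} starts from the Grad--Shafranov equation and passes through the same two problems. Recently, Enciso and Fern\'andez \cite{EF} found flows of a different kind by means of elliptic estimates and degree theory.

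The aim of this note is a proof which needs no existence theorem for differential equations, ordinary or partial.

\begin{theorem}
For every circle in $\Rs^3$ and every neighbourhood of it, the equations \eqref{euler} have a solution $u,p\in C_0^\infty(\Rs^3)$, $u\not\equiv0$, supported in this neighbourhood. The support of $u$ is a toroidal shell surrounding the circle.
\end{theorem}

We give the height of a fluid particle and its distance from the axis as explicit functions of time. The Euler equations then amount to the statement that two elliptic functions are constant, and these functions turn out to have no poles.

The flow itself is Gavrilov's (see the last section), and so is the cutoff. Before the cutoff it corresponds to the isodynamic plasma equilibrium of Palumbo \cite{P}, whose paper, according to \cite{PS}, does not contain a complete existence proof. It is known in plasma physics that equilibria of this kind lead to elliptic integrals and functions (e.g.\ \cite{P}, \cite{S}, \cite{TT}), and no priority is claimed for such a description. Action-angle coordinates for Gavrilov's flow were studied by Baldi \cite{B}. What we add is the direct verification, which makes the formulas an existence proof.

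\section{Some elliptic functions}

For $\tau>0$ let
$$Z(t,\tau)=\sum_{k=1,3,5,\dots}\frac{\sin t}{\cosh k\tau-\cos t},\qquad
a(\tau)=\frac1{12}-\sum_{k=2,4,6,\dots}\frac{1}{\cosh k\tau-1},$$
$$S(t,\tau)=Z_t+3a.$$
In the flow, $t$ will be the time, $\tau$ will label the invariant tori, $Z$ will be the height and $S$ the squared distance from the axis. The subscripts $t,\tau,w$ denote partial derivatives.

\subsection{Three first integrals}

\begin{lemma}\label{l1}
The functions
$$J=S_tZ_\tau-S_\tau Z_t,\qquad E=\tfrac12S_{tt}+Z_t(Z_t+2S),\qquad H=ES-\tfrac14S_t^2-SZ_t^2$$
depend on $\tau$ only.
\end{lemma}

\begin{proof}
We let $t$ be complex. Away from the zeros of the denominators, all our series converge locally uniformly for $\operatorname{Re}\tau>0$, so their sums are holomorphic in both variables. Since
$$\frac{\sin t}{\cosh k\tau-\cos t}=\frac12\cot\frac{t+ik\tau}{2}+\frac12\cot\frac{t-ik\tau}{2},$$
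we have
$$Z=\lim_{n\to\infty}\ \frac12\sum_{k\text{ odd},\ |k|<2n}\cot\frac{t+ik\tau}{2}.$$
Thus, for a fixed $\tau>0$, the functions $Z,J,E$ are $2\pi$-periodic in $t$ and holomorphic outside the set $i\tau+2\pi\Zs+2i\tau\Zs$.

Put $t=w\pm i\tau$. The last sum becomes a sum over even $k$ with $|k|<2n$, plus the term $\cot(\frac w2\pm in\tau)$, which tends to $\mp i$. Hence
$$Z(w\pm i\tau,\tau)=Y(w,\tau)\mp\frac i2,\qquad S(w\pm i\tau,\tau)=X(w,\tau),$$
where
\begin{align*}
Y&=\frac12\cot\frac w2+\sum_{k=2,4,6,\dots}\frac{\sin w}{\cosh k\tau-\cos w}=\frac1w-aw+O(w^3),\\
X&=Y_w+3a=-\frac1{w^2}+2a+O(w^2).
\end{align*}
The remainders are holomorphic in $(w,\tau)$ near $w=0$, so these expansions may be differentiated in either variable. The substitution $(w,\tau)\mapsto(w\pm i\tau,\tau)$ has Jacobian $1$, and therefore at $t=w\pm i\tau$
$$J=X_wY_\tau-X_\tau Y_w,\qquad E=\tfrac12X_{ww}+Y_w(Y_w+2X).$$
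The right-hand sides do not depend on the sign, so $J$ and $E$ have the second period $2i\tau$. As $w\to0$,
\begin{align*}
J&=\frac{2}{w^3}\,(-a'w)-2a'\Bigl(-\frac1{w^2}\Bigr)+O(1)=O(1),\\
E&=-\frac3{w^4}+\Bigl(-\frac1{w^2}-a\Bigr)\Bigl(-\frac3{w^2}+3a\Bigr)+O(1)=O(1).
\end{align*}
So $J$ and $E$ extend to entire doubly periodic functions of $t$, and are constant by Liouville's theorem. Finally, $E_t=0$ and $Z_{tt}=S_t$ give
\[H_t=S_t\bigl(E-\tfrac12S_{tt}-Z_t^2-2SZ_t\bigr)=0.\qedhere\]
\end{proof}

\begin{remark}
The function $Z$ is the logarithmic $t$-derivative of Jacobi's theta function $\vartheta_4(t/2,e^{-\tau})$. The statements about $E$ and $H$ are a form of the differential equation for the Weierstrass function $\wp$, and cancelling the poles is the classical way to derive it \cite[Chapters XX, XXI]{WW}. The point of the lemma is that the term $3a$ in $S$, which removes the pole of $E$, removes the pole of $J$ as well.
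\end{remark}

\subsection{Large values of $\tau$}

From here on $t$ is real.

\begin{lemma}\label{l2}
There is $\tau_0>0$ such that $S>0$ and $H>0$ for $\tau>\tau_0$, and $(S,Z)$ maps $(\Rs/2\pi\Zs)\times(\tau_0,\infty)$ diffeomorphically onto a punctured neighbourhood of $(\frac14,0)$. As $\tau\to\infty$, $(S,Z)$ tends to this point uniformly in $t$.
\end{lemma}

\begin{proof}
Regard $q=e^{-\tau}$ and $t$ as polar coordinates of the point $(\xi,\eta)=(q\cos t,q\sin t)$. Then $q^2=\xi^2+\eta^2$, $\dd_t=\xi\dd_\eta-\eta\dd_\xi$, and
$$Z=\sum_{m\ge0}\frac{2q^{2m}\eta}{1-2q^{2m}\xi+q^{4m+2}},\qquad
a=\frac1{12}-\sum_{m\ge1}\frac{2q^{2m}}{(1-q^{2m})^2}.$$
These series converge uniformly for small complex $\xi,\eta$. Hence $Z$ and $S$ are analytic in $(\xi,\eta)$ at the origin, and up to $O(q^2)$ we have
$$S=\tfrac14+2\xi,\qquad Z=2\eta,\qquad S_t=-2\eta,\qquad Z_t=2\xi.$$
By the inverse function theorem, this proves everything except $H>0$. Averaging $E=\frac12S_{tt}+6aZ_t+3Z_t^2$ over a period in $t$, we get
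\begin{equation}
E=\frac3{2\pi}\int_0^{2\pi}Z_t^2\,dt=6q^2+O(q^3). \label{mean}
\end{equation}
Thus $H=\frac32q^2-\eta^2-\xi^2+O(q^3)=\frac12q^2+O(q^3)$, which is positive for small $q>0$.
\end{proof}

\section{The flow}

Let $\rho,\varphi,z$ be cylindrical coordinates. The equations \eqref{euler} are invariant under rigid motions and dilations, so it is enough to prove the theorem for the circle $\CC=\{\rho=\frac12,\ z=0\}$. By Lemma \ref{l2}, the formulas
$$\rho^2=S(t,\tau),\qquad z=Z(t,\tau)\qquad(\tau>\tau_0)$$
make $(t,\tau,\varphi)$ smooth coordinates on $U\setminus\CC$, where $U$ is an open solid torus around $\CC$. On $U\setminus\CC$ define a smooth axisymmetric velocity field and a pressure by
\begin{equation}
u_\rho=\rho_t,\qquad u_z=Z_t,\qquad u_\varphi=\frac{\sqrt{H(\tau)}}{\rho},\qquad p=-\int J(\tau)\,d\tau. \label{flow}
\end{equation}

\begin{lemma}
The pair \eqref{flow} solves \eqref{euler} in $U\setminus\CC$, and $u\cdot\nabla\tau=0$.
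\end{lemma}

\begin{proof}
We have $dp=-J\,d\tau=Z_t\,dS-S_t\,dZ$, that is,
$$\frac{\dd p}{\dd\rho}=2\rho Z_t=2\rho u_z,\qquad \frac{\dd p}{\dd z}=-S_t=-2\rho u_\rho.$$
Hence $\rho\ddiv u=\dd_\rho(\rho u_\rho)+\dd_z(\rho u_z)=0$. By the chain rule, $u\cdot\nabla f=f_t$ for every function $f(t,\tau)$. In particular $u\cdot\nabla\tau=0$, and the $\varphi$, $z$ and $\rho$ components of $(u\cdot\nabla)u=-\nabla p$ read
$$(\rho u_\varphi)_t=0,\qquad Z_{tt}=S_t,\qquad \rho_{tt}-\frac{H}{\rho^3}=-2\rho Z_t.$$
The first holds because $H_t=0$, and the second by the definition of $S$. For the third, the definitions of $E$ and $H$ give
\[H=\tfrac12SS_{tt}-\tfrac14S_t^2+2S^2Z_t=\rho^3\rho_{tt}+2\rho^4Z_t.\qedhere\]
\end{proof}

It remains to apply Gavrilov's cutoff. Take $\tau_1>\tau_0$ and a smooth function $\omega$ with support $[\tau_1,\tau_1+1]$, and put
$$\widetilde u=\omega(\tau)u,\qquad \widetilde p=-\int_{\tau_1}^{\tau}\omega^2(\sigma)J(\sigma)\,d\sigma.$$
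Since $u\cdot\nabla\tau=0$, in $U\setminus\CC$ we have
$$\ddiv\widetilde u=\omega\ddiv u=0,\qquad
(\widetilde u\cdot\nabla)\widetilde u=\omega^2(u\cdot\nabla)u=-\omega^2\nabla p=-\nabla\widetilde p.$$
Near $\CC$, where $\tau>\tau_1+1$, the field $\widetilde u$ is zero and $\widetilde p$ is constant. Both vanish outside the compact solid torus $\CC\cup\{\tau\ge\tau_1\}\subset U$. They therefore extend to a smooth solution of \eqref{euler} in $\Rs^3$ supported in this solid torus, which lies in any given neighbourhood of $\CC$ if $\tau_1$ is large. As $u_\varphi>0$, the support of $\widetilde u$ is exactly the shell $\tau_1\le\tau\le\tau_1+1$. The theorem is proved.

\begin{remark}
Here is how elliptic functions enter. Suppose that the pressure of an axisymmetric flow is also its stream function, normalized as above. The vertical equation says that $\rho^2-z_t$ is constant along a trajectory. So are $E=|u|^2$ and $H=(\rho u_\varphi)^2$. Together these three laws make $S_t^2$ a cubic polynomial in $S=\rho^2$. The constancy of $J$ is incompressibility.
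\end{remark}

\section{Gavrilov's functions}

This section is not needed for the theorem. It identifies \eqref{flow} with the flow of \cite{G}.

The definition of $H$ says that $|u|^2=E$. Averaging $J$ over $t$, integrating by parts and using \eqref{mean}, we find $J=-E'/3$. So we may take $p=E/3$, which is Gavrilov's relation $|u|^2=3p$. Put $\alpha=16p$ and $\psi=12a$. Expansion in geometric series gives $Z=\sum_{n\ge1}\sin nt/\sinh n\tau$, so by \eqref{mean} and the definition of $a$,
\begin{equation}
\alpha=8\sum_{n\ge1}\frac{n^2}{\sinh^2n\tau},\qquad \psi=1-6\sum_{n\ge1}\frac1{\sinh^2n\tau}. \label{psi}
\end{equation}
These are analytic functions of $q^2$, with $\alpha=32q^2+\dots$ and $\psi=1-24q^2+\dots$. Hence $\psi$ is an analytic function of $\alpha$ with $\psi(0)=1$ and $\psi'(0)=-\frac34$.

Let $x=2\rho$, $y=2z$, and regard $h=256H$ as a function of $\alpha$. Our formulas for $\nabla p$ and $|u|^2$ become
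$$\frac{\dd\alpha}{\dd x}=2x^3-2x\psi(\alpha),\qquad
\Bigl(\frac{\dd\alpha}{\dd x}\Bigr)^2+\Bigl(\frac{\dd\alpha}{\dd y}\Bigr)^2=12x^2\alpha-h(\alpha).$$
Cross-differentiating and comparing powers of $x$, we get $h'=4\psi+24\alpha\psi'$ and $h=6\alpha(1/\psi'+2\psi)$, whence
$$3\alpha\psi''+6\alpha(\psi')^3-4\psi(\psi')^2-3\psi'=0.$$
These are the system and the singular equation of \cite[Lemmas 3 and 1]{G}. By the uniqueness stated there, the two flows agree up to a constant factor and the reflection $z\mapsto-z$. In particular, \eqref{psi} solves Gavrilov's singular Cauchy problem in parametric form, and his function $\psi$ is the Eisenstein series $E_2$ with nome $q^2$.

\begin{thebibliography}{CLV}

\bibitem[B]{B} P.~Baldi, \emph{Nearly toroidal, periodic and quasi-periodic motions of fluid particles driven by the Gavrilov solutions of the Euler equations}, arXiv:2302.02982.

\bibitem[CLV]{CLV} P.~Constantin, J.~La, V.~Vicol, \emph{Remarks on a paper by Gavrilov: Grad--Shafranov equations, steady solutions of the three dimensional incompressible Euler equations with compactly supported velocities, and applications}, Geom. Funct. Anal. 29 (2019), 1773--1793.

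\bibitem[EF]{EF} A.~Enciso, A.~J.~Fern\'andez, \emph{A new approach to compactly supported stationary Euler flows}, arXiv:2610.37251.

\bibitem[G]{G} A.~V.~Gavrilov, \emph{A steady Euler flow with compact support}, Geom. Funct. Anal. 29 (2019), 190--197; arXiv:1810.08020.

\bibitem[P]{P} D.~Palumbo, \emph{Some considerations on closed configurations of magnetohydrostatic equilibrium}, Nuovo Cimento B 53 (1968), 507--511.

\bibitem[PS]{PS} D.~Peralta-Salas, R.~Slobodeanu, \emph{A symmetry theorem for localizable steady solutions of the 3D Euler equations}, arXiv:2606.13462.

\bibitem[S]{S} W.~K.~Schief, \emph{Nested toroidal flux surfaces in magnetohydrostatics. Generation via soliton theory}, J. Plasma Phys. 69 (2003), 465--484.

\bibitem[TT]{TT} H.~Tasso, G.~N.~Throumoulopoulos, \emph{Elliptic and hyperelliptic magnetohydrodynamic equilibria}, Nuovo Cimento B 119 (2004), 959.

\bibitem[WW]{WW} E.~T.~Whittaker, G.~N.~Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

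\end{thebibliography}

\end{document}
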